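\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sim}{sim}
\newcommand{\num}[1]{\langle #1\rangle}

\title{A Short Proof that Tree Edit Distance is as Hard as APSP\\ (and as Max-Weight $k$-Clique)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree edit distance measures the cost of turning one ordered labeled tree into another by deletions, insertions and relabelings. Bringmann, Gawrychowski, Mozes and Weimann showed that a truly subcubic algorithm for it yields a truly subcubic algorithm for all pairs shortest paths when the alphabet has linear size, and an $O(n^{k(1-\eps)})$ algorithm for Max-Weight $k$-Clique when the alphabet has constant size. They gave two separate constructions, the second of which is intricate.

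We prove both statements from one construction. It combines three copies of a gadget made of strings, one for each side of a triangle, and its analysis is a direct count. For shortest paths the strings are single letters. For cliques they are short lists of numbers written in base $n$.
\end{abstract}

\section{Introduction}

Let $F$ and $G$ be rooted ordered trees whose nodes carry labels from an alphabet $\Sigma$. We may relabel a node, delete a node (its children take its place, in order), or insert a node (the inverse of a deletion). Each operation has a cost that depends on the labels involved, and each node undergoes at most one operation. The Tree Edit Distance (TED) problem asks for the cheapest way to obtain $G$ from $F$. Throughout, costs and edge weights are integers that are polynomially bounded in the input size.

Tai~\cite{Tai} solved TED in $O(n^6)$ time. Later dynamic programs achieved $O(n^4)$~\cite{ZS}, $O(n^3\log n)$~\cite{Klein} and $O(n^3)$~\cite{DMRW}. Bringmann, Gawrychowski, Mozes and Weimann~\cite{BGMW} related the cubic bound to the following two problems.

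\paragraph{APSP.} All Pairs Shortest Paths asks for all distances in an edge-weighted $n$-node graph. The APSP conjecture stated that this cannot be done in \emph{truly subcubic} time, that is, in time $O(n^{3-\eps})$ for some $\eps>0$.

\paragraph{Max-Weight \boldmath$k$-Clique.} Here we seek a heaviest $k$-clique in an $n$-node graph with edge weights in $\{1,\dots,n^{ck}\}$. The corresponding conjecture stated that for every $\eps>0$ there is a $c$ for which no $k\ge3$ admits an $O(n^{k(1-\eps)})$ time algorithm.

\medskip
The work of~\cite{BGMW} has been extended to shallow trees~\cite{CGMW} and to dynamic trees~\cite{HNS}, and Nogler et al.~\cite{NPSVXY} gave a converse reduction from TED to APSP. We know of no earlier simplification of its main theorem.

Alman and Vassilevska Williams~\cite{AV} recently refuted both conjectures, and by~\cite{NPSVXY} their algorithm solves TED in $O(n^{2.9995})$ time. The content of~\cite{BGMW} therefore now lies in the reductions themselves, which transfer any saving in the exponent of TED to the other two problems. We state the theorem in this quantitative form, and we use neither~\cite{AV} nor~\cite{NPSVXY}.

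\subsection{Our Results}

We give a new proof of the main theorem of~\cite{BGMW}.

\begin{theorem}\label{thm:main}
Let $0<\delta\le1$.
\begin{enumerate}
\item[(i)] If TED on $m$-node trees with $|\Sigma|=\Theta(m)$ can be solved in $O(m^{3-\delta})$ time, then APSP can be solved in $\tilde O(n^{3-\delta/3})$ time.
\item[(ii)] For all integers $c\ge1$ and $k\ge48/\delta$ there is a constant $\sigma=O(ck)$ with the following property. If TED on $m$-node trees with $|\Sigma|=\sigma$ can be solved in $O(m^{3-\delta})$ time, then Max-Weight $k$-Clique with weights in $\{1,\dots,n^{ck}\}$ can be solved in $O(n^{k(1-\delta/6)})$ time.
\end{enumerate}
Both parts hold even if the TED algorithm requires the costs to form a metric.
\end{theorem}

The savings $\delta/3$ and $\delta/6$ and the alphabet sizes are those of~\cite{BGMW}. So are the tree sizes: $O(n)$ for (i), and $O(n^{k/3+2})$ for (ii) when $3$ divides $k$. Apart from Tai's description of edit distance by mappings, the only result we quote is the reduction from APSP to negative triangle detection~\cite{VW}, on which~\cite{BGMW} also relies.

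\subsection{Our Reductions}

\paragraph{APSP to TED.}
Both reductions maximize a sum $w_1(x,y)+w_2(y,z)+w_3(x,z)$. In~\cite{BGMW}, two of the terms come from matching a leaf to a node on a long path. The third comes from matching two long paths to each other, along which differences of weights telescope. The proof classifies all mappings between the two trees, and then uses large costs and exchange arguments to determine the optimal one.

We obtain all three terms in the same way, by matching one of many short paths, the \emph{patterns}, to a suffix of a long path, the \emph{text}. Two further letters serve only for counting. From an arbitrary mapping we read off a triple $(x,y,z)$ and bound the contribution of each kind of node separately. The auxiliary terms in these bounds cancel for every triple, so no mapping has to be forced into a particular shape.

\paragraph{Max-Weight \boldmath$k$-Clique to TED.}
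For a constant alphabet, \cite{BGMW} builds new trees, with seven kinds of attached subtrees and costs on scales up to $M^8$ for a large number $M$. Several of these subtrees are needed to implement the telescoping sum and its boundary cases. In our proof the trees and their analysis stay the same. We only supply different patterns and texts, which is a problem about common subsequences of strings.

\paragraph{Borrowed ideas.}
From~\cite{BGMW} we take the use of combs whose teeth point in opposite directions, the matching of a tooth to a spine, and the use of linear terms to align indices. We also take their base-$n$ encodings of numbers and of positions (the decrease gadget and the $I$-gadget), and the shift of edge weights that excludes non-cliques. Viewing a clique as a triangle of smaller sets is due to Ne\v{s}et\v{r}il and Poljak~\cite{NP}. Separators that force a field-by-field alignment are standard in string lower bounds~\cite{ABV,BK}, and strings written along paths also appear in~\cite{HNS}. Our contribution is the layout of Lemma~\ref{lem:trees} and the way Lemma~\ref{lem:gadget} assembles these ingredients. The original proof of (i) has the extra feature that both trees are caterpillars, which is true of only one of ours.

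\section{Reducing APSP to TED}\label{sec:apsp}

A \emph{mapping} between $F$ and $G$ is a one-to-one matching of some nodes of $F$ with some nodes of $G$ that preserves the ancestor relation and the left-to-right order in both directions. The edit distance is the minimum, over all mappings, of the cost of relabeling the matched pairs and deleting or inserting all other nodes~\cite{Tai}.

It is convenient to maximize instead. Give each pair of letters a symmetric integer \emph{score} $s(a,b)\ge0$, equal to $0$ unless we say otherwise. Let $\Sim(F,G)$ be the largest total score of a mapping. To compute it with a TED algorithm, let $D\ge1$ be an upper bound on the scores, and give $F$ and $G$ separate copies of the alphabet. Charge $D$ for each deletion or insertion, $2D-s(a,b)$ for relabeling between the $F$-copy of $a$ and the $G$-copy of $b$, and $2D$ for any other change of label. The edit distance is then
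\[
D(|F|+|G|)-\Sim(F,G).
\]
All nonzero costs lie in $[D,2D]$, so they form a metric. From now on we work with $\Sim$.

We identify a string with the path that spells it from top to bottom. Let $[N]=\{1,\dots,N\}$ and $\bar x=N+1-x$. A \emph{gadget} for a function $V\colon[N]^2\to\mathbb Z$ consists of an alphabet with scores, nonempty strings $P_1,\dots,P_N$ (the \emph{patterns}), and nonempty strings $T_1,\dots,T_N$ (the \emph{blocks}), such that
\[
\Sim(P_x,T_{\le y})=V(x,y)\quad\text{for all }x,y\in[N],\qquad\text{where } T_{\le y}=T_yT_{y-1}\cdots T_1 .
\]
We call $T_{\le N}$ the \emph{text}. The following lemma contains all of our reasoning about trees.

\begin{lemma}\label{lem:trees}
Let $K\ge1$ and $\Gamma$ be integers, and let $w_1,w_2,w_3\colon[N]^2\to\{0,\dots,K\}$. Suppose we are given gadgets for
\begin{align*}
V_1(x,y)&=\Gamma+w_1(x,y)+Kx+Ky,\\
V_2(y,z)&=\Gamma+w_2(y,z)+K\bar y+Kz,\\
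V_3(x,z)&=\Gamma+w_3(x,z)+Kx+Kz.
\end{align*}
Using each of their strings once, together with $4N$ more nodes and two more letters, we can build trees $F$ and $G$ with
\[
\Sim(F,G)=3\Gamma+5K(N+1)+\max_{x,y,z\in[N]}\big(w_1(x,y)+w_2(y,z)+w_3(x,z)\big).
\]
\end{lemma}

\begin{proof}
Make the three alphabets disjoint, and write $P^i_j,T^i_j$ for the strings of gadget $i$. Add letters $\$$ and $\#$ with $s(\$,\$)=s(\#,\#)=2K$. For a string $S$ and a forest $H$, let $S[H]$ be the path $S$ with $H$ hanging from its last node. Commas list the parts of a forest from left to right. Starting with empty forests $L_0,M_0,R_0$, define three combs by
\[
L_j=\big(T^1_j[L_{j-1}],\,P^2_j\big),\qquad
M_j=\big(T^2_j[M_{j-1}],\,\#\big),\qquad
R_j=\big(\#,\,T^3_j[R_{j-1}]\big)
\]
for $j\in[N]$. The pattern or leaf added in step $j$ is \emph{tooth} $j$ of its comb. It lies below exactly those blocks of the comb whose index exceeds $j$. Now let $F=F_N$ and $G=G_N$, where
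\[
F_0=M_N,\quad F_j=\$\big[P^1_j,\,F_{j-1},\,P^3_j\big],\qquad\qquad
G_0=(L_N,R_N),\quad G_j=\$[G_{j-1}].
\]
See Figure~\ref{fig:trees}. Put
\[
\Phi(x,y,z)=V_1(x,y)+V_2(y,z)+V_3(x,z)+2K\bar x+2K\bar z .
\]
Since $x+\bar x=y+\bar y=z+\bar z=N+1$, we have
\[
\Phi(x,y,z)=3\Gamma+5K(N+1)+w_1(x,y)+w_2(y,z)+w_3(x,z).
\]
It remains to show that $\Sim(F,G)=\max\Phi$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[y=0.85cm,font=\small,every node/.style={inner sep=2pt},
  box/.style={draw,rounded corners=2pt}]
\node at (-1.7,0.4) {$F$};
\node at (5.6,0.4) {$G$};
\foreach \idx/\hgt in {3/0,2/-1,1/-2}{
  \node (f\idx) at (0,\hgt) {\$};
  \node[box] (l\idx) at (-1.7,\hgt-0.6) {$P^1_{\idx}$};
  \node[box] (r\idx) at (1.7,\hgt-0.6) {$P^3_{\idx}$};
  \draw (l\idx)--(f\idx)--(r\idx);
  \node[box] (m\idx) at (0,\hgt-3.5) {$T^2_{\idx}$};
  \node (a\idx) at (1,\hgt-3.5) {\#};
  \node (g\idx) at (7,\hgt) {\$};
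  \node[box] (u\idx) at (4.9,\hgt-3.5) {$T^1_{\idx}$};
  \node[box] (p\idx) at (6.2,\hgt-3.5) {$P^2_{\idx}$};
  \node (b\idx) at (7.8,\hgt-3.5) {\#};
  \node[box] (v\idx) at (9.1,\hgt-3.5) {$T^3_{\idx}$};
}
\draw (f3)--(f2)--(f1)--(m3)--(m2)--(m1);
\draw (f1)--(a3) (m3)--(a2) (m2)--(a1);
\draw (g3)--(g2)--(g1);
\draw (g1)--(u3)--(u2)--(u1);
\draw (g1)--(p3) (u3)--(p2) (u2)--(p1);
\draw (g1)--(v3)--(v2)--(v1);
\draw (g1)--(b3) (v3)--(b2) (v2)--(b1);
\end{tikzpicture}
\caption{The two trees for $N=3$. Each box is a path, and its children hang from its last node.}
\label{fig:trees}
\end{figure}

\medskip\noindent\emph{Every triple gives a mapping.}
Fix $x,y,z$, and match the top $\bar x$ nodes $\$$ of the two trees. Below them we find the following pieces, in this left-to-right order and with no piece above another:
\[
\begin{array}{lcccc}
\text{in }F:\quad & P^1_x & T^2_{\le z} & \bar z\text{ leaves }\# & P^3_x\\[3pt]
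\text{in }G:\quad & T^1_{\le y} & P^2_y & \bar z\text{ leaves }\# & T^3_{\le z}.
\end{array}
\]
The leaves are teeth $z,\dots,N$ of $M_N$ and of $R_N$. Matching each column optimally gives a mapping of score $\Phi(x,y,z)$.

\medskip\noindent\emph{Every mapping gives a triple.}
Take any mapping and discard its pairs of score $0$. Each remaining pair joins two nodes $\$$, or two nodes $\#$, or a pattern node and a text node of the same gadget. A text is a path, whereas no pattern lies above another. Hence in each gadget at most one pattern contains matched nodes. Moreover, the descendants of a pattern node all belong to the same pattern. Passing to partners, we get:
\begin{equation}\tag{$*$}
\text{every matched descendant of a matched text node lies in the same text.}
\end{equation}
Call a pattern or block \emph{used} if it contains a matched node. Define
\begin{itemize}
\item $x$ as the largest $j$ such that $P^1_j$ or $P^3_j$ is used, or $1$ if there is none;
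\item $y$ as the index $j$ such that $P^2_j$ is used, or $N$ if there is none;
\item $z$ as the largest $j$ such that $T^2_j$ or $T^3_j$ is used, or $1$ if there is none.
\end{itemize}
We need three facts. Each is trivial if the index it concerns took its default value.
\begin{enumerate}
\item \emph{At most $\bar x$ pairs of $\$$ are matched.} Take a matched node in $P^1_x$ or $P^3_x$. Its partner lies below every $\$$ of $G$, so the node lies below every matched $\$$ of $F$. It has only $\bar x$ ancestors labeled $\$$.
\item \emph{No block $T^1_j$ with $j>y$ is used.} Such a block lies above the used pattern $P^2_y$, so this follows from $(*)$.
\item \emph{At most $\bar z$ pairs of $\#$ are matched.} A matched node in $T^2_z$ or $T^3_z$ lies above $z-1$ of the $N$ leaves $\#$ of its tree, and by $(*)$ these are unmatched.
\end{enumerate}
Thus gadget 1 matches a single pattern $P^1_{x'}$ with $x'\le x$ into $T^1_{\le y}$, or matches nothing. Because $0\le w_1\le K$, the function $V_1$ is nondecreasing in its first argument, so gadget 1 contributes at most $V_1(x,y)$. In the same way gadget 3 contributes at most $V_3(x,z)$. Gadget 2 matches only $P^2_y$ into $T^2_{\le z}$, and contributes at most $V_2(y,z)$. Adding at most $2K\bar x+2K\bar z$ for the letters $\$$ and $\#$, the score is at most $\Phi(x,y,z)$.
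\end{proof}

With a large alphabet, the gadgets are immediate.

\begin{lemma}\label{lem:triangle}
Given an undirected $n$-node graph with edge weights in $[-W,W]$, where $W\ge1$, we can build in $O(n^2)$ time a TED instance whose value determines the minimum weight of a triangle. It has $O(n)$ nodes, $O(n)$ letters, and costs $O(nW)$.
\end{lemma}

\begin{proof}
Let $N=n$, $K=7W$ and $\Gamma=0$. For $i=1,2,3$, let $w_i(u,v)=6W-w(u,v)$ if $uv$ is an edge of weight $w(u,v)$, and let $w_i(u,v)=0$ otherwise. A triangle of weight $t$ gives the sum $18W-t\ge15W$, and every other triple gives at most $14W$. So the maximum in Lemma~\ref{lem:trees} tells us whether there is a triangle and, if so, the least weight of one.

To get a gadget for $V=V_i$, let every pattern $P_x$ and every block $T_y$ be a single new letter, with $s(P_x,T_y)=V(x,y)\ge0$. As $V$ is nondecreasing in its second argument,
\[
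\Sim(P_x,T_{\le y})=\max_{y'\le y}V(x,y')=V(x,y).\qedhere
\]
\end{proof}

Vassilevska Williams and Williams~\cite{VW} proved the following, for polynomially bounded weights and $0<\delta\le1$: if a triangle of negative weight can be detected in $O(n^{3-\delta})$ time, then APSP can be solved in $\tilde O(n^{3-\delta/3})$ time. Together with Lemma~\ref{lem:triangle}, this proves Theorem~\ref{thm:main}(i). The constant in $|\Sigma|=\Theta(m)$ is irrelevant, since we may add unused letters, or add leaves with a new label that scores $0$ against everything.

\section{Reducing Max-Weight \boldmath$k$-Clique to TED}\label{sec:clique}

\begin{lemma}\label{lem:clique}
Fix integers $k\ge3$ and $c\ge1$. Given an $n$-node graph with edge weights in $\{1,\dots,n^{ck}\}$, we can build in $O(n^{\lceil k/3\rceil+2})$ time a TED instance whose value determines the maximum weight of a $k$-clique. It has $O(n^{\lceil k/3\rceil+2})$ nodes, $O(ck)$ letters, and costs $n^{O(ck)}$.
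\end{lemma}

Theorem~\ref{thm:main}(ii) follows. Indeed, $\lceil k/3\rceil+2\le(k+8)/3$, and for $k\ge48/\delta$ we have
\[
\frac{k+8}{3}\,(3-\delta)\le k-\frac{\delta k}{3}+8\le k\Big(1-\frac\delta6\Big).
\]
(If $3$ divides $k$, then $8$ can be replaced by $6$, and $k\ge36/\delta$ suffices.)

To prove Lemma~\ref{lem:clique}, we first pass from cliques to triples. Let the node set be $[n]$, and assume $n\ge k$. Add $\Lambda=k^2n^{ck}$ to every edge weight, and set $w(u,v)=0$ if $uv$ is not an edge, in particular if $u=v$. The \emph{value} of a sequence $v_1,\dots,v_k$ of nodes is $\sum_{i<j}w(v_i,v_j)$. For a $k$-clique, the value is its original weight plus $\binom k2\Lambda$. For any other sequence it is at most $\big(\binom k2-1\big)(\Lambda+n^{ck})<\binom k2\Lambda$. So it suffices to find the maximum value.

Write $k=k_1+k_2+k_3$ with each $k_i\le\lceil k/3\rceil$, and let $N=n^{\lceil k/3\rceil}$. List all node sets of sizes $k_1$, $k_2$ and $k_3$ as $(A_x)$, $(B_y)$ and $(C_z)$ respectively, repeating sets so that each list has length $N$. For node sets $A,B$ and a node $v$, define
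\[
w(A)=\sum_{\{u,u'\}\subseteq A}w(u,u'),\qquad
w(A,v)=\sum_{u\in A}w(u,v),\qquad
h(A,B)=w(A)+w(B)+\sum_{v\in B}2w(A,v).
\]
Then $h(A_x,B_y)+h(B_y,C_z)+h(A_x,C_z)$ is twice the value of the sequence that lists $A_x$, $B_y$ and $C_z$. These three terms will be $w_1,w_2,w_3$.

Let $d=ck+5$ and $K=(n+2)n^d$. The new edge weights are at most $n^{ck+3}$. Hence $N$, $w(A)$ and $2w(A,v)$ are all less than $n^d$ when $|A|\le k$. In particular $0\le h(A,B)<K$ when $|A|,|B|\le k$.

\paragraph{Numerals.}
In this section every letter has a \emph{weight}, which is its score against itself, and distinct letters score $0$. The similarity of two strings is then the weight of a heaviest common subsequence. We use a separator $\diamond$ of weight $K$ and, for $0\le i<d$, letters $\alpha_i$ of weight $n^i$ and letters $\beta_i,\gamma_i$ of weight $Kn^i$. For $0\le m<n^d$ with base-$n$ expansion $m=\sum_i m_in^i$, let
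\[
\num m_\alpha=\alpha_0^{m_0}\alpha_1^{m_1}\cdots\alpha_{d-1}^{m_{d-1}},\qquad I_\alpha=\num{n^d-1}_\alpha ,
\]
where exponents denote repetition. The string $\num m_\alpha$ has weight $m$ and is a subsequence of $I_\alpha$. Define $\num m_\beta$, $I_\beta$, $\num m_\gamma$ and $I_\gamma$ in the same way. The strings $\num m_\beta$ and $\num m_\gamma$ have weight $Km$.

\paragraph{The counter.}
For $1\le m<n^d$, let $p(m)=n^i$ be the largest power of $n$ that divides $m$, and let $\rho_m=\gamma_i$. This letter has weight $Kp(m)$. The next lemma is the idea behind the $I$-gadget of~\cite{BGMW}.

\begin{lemma}\label{lem:counter}
For $0\le m<n^d$ we have $\Sim(I_\gamma,\ \rho_m\rho_{m-1}\cdots\rho_1)=Km$.
\end{lemma}

\begin{proof}
For $m\ge1$ we have $\num m_\gamma=\rho_m\num{m-p(m)}_\gamma$. By induction, $\num m_\gamma$ is therefore a common subsequence, and its weight is $Km$.

Conversely, suppose $\rho_{t_1}\cdots\rho_{t_\ell}$ is a subsequence of $I_\gamma$, where $m\ge t_1>\dots>t_\ell>t_{\ell+1}:=0$. Then $p(t_1)\le\dots\le p(t_\ell)$, so $p(t_j)$ divides both $t_j$ and $t_{j+1}$. Hence $p(t_j)\le t_j-t_{j+1}$, and summing over $j$ bounds the weight by $Km$.
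\end{proof}

\paragraph{The gadget.}
One construction serves for all three sides of the triangle.

\begin{lemma}\label{lem:gadget}
Let $A_1,\dots,A_N$ and $B_1,\dots,B_N$ be any sets of at most $k$ nodes, and let $f\colon[N]\to[N]$. There is a gadget for
\[
V(x,y)=(n+1)K+h(A_x,B_y)+Kf(x)+Ky
\]
that has $3d+1$ letters and strings of length $O(dn^2)$.
\end{lemma}

\begin{proof}
Let $J_{y,v}$ be $I_\alpha$ if $v\in B_y$, and the empty string otherwise. Define
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{rcccccccccccc}
P_x&=&\num{f(x)}_\beta&\num{w(A_x)}_\alpha&\diamond&I_\alpha&\diamond&\num{2w(A_x,1)}_\alpha&\diamond&\cdots&\diamond&\num{2w(A_x,n)}_\alpha&I_\gamma,\\[4pt]
T_y&=&I_\beta&I_\alpha&\diamond&\num{w(B_y)}_\alpha&\diamond&J_{y,1}&\diamond&\cdots&\diamond&J_{y,n}&\rho_y.
\end{array}
\]
Each string has $n+1$ separators, which divide its $\alpha$-letters into $n+2$ \emph{fields}. Matching each field optimally with the one displayed under it gives weight exactly $h(A_x,B_y)$. The $\beta$-letters add $Kf(x)$, and the separators add $(n+1)K$. By Lemma~\ref{lem:counter}, matching $I_\gamma$ with the final letters $\rho_y,\dots,\rho_1$ of the blocks of $T_{\le y}$ adds $Ky$. So $\Sim(P_x,T_{\le y})\ge V(x,y)$.

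Now take an optimal matching of $P_x$ with $T_{\le y}$. The $\beta$-letters contribute at most $Kf(x)$, the separators at most $(n+1)K$, and the $\gamma$-letters at most $Ky$, by Lemma~\ref{lem:counter}. These three contributions are multiples of $K$, while the $\alpha$-letters of $P_x$ weigh less than $(n+2)n^d=K$ in total. Since the matching has weight at least $V(x,y)$, all three bounds are attained.

In particular, the last letter $\rho_y$ of $T_y$ is matched, as otherwise Lemma~\ref{lem:counter} would limit the $\gamma$-letters to $K(y-1)$. So every matched letter of $P_x$ before $I_\gamma$ has its partner in $T_y$. All $n+1$ separators of $P_x$ are matched, and therefore they are matched in order with the $n+1$ separators of $T_y$. Each field of $P_x$ can then be matched only within the field displayed under it. Thus the $\alpha$-letters contribute at most $h(A_x,B_y)$.
\end{proof}

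\paragraph{Wrapping up.}
Apply Lemma~\ref{lem:gadget} to the lists $(A_x),(B_y)$ with $f(x)=x$, to $(B_y),(C_z)$ with $f(y)=\bar y$, and to $(A_x),(C_z)$ with $f(x)=x$. This gives the three gadgets required by Lemma~\ref{lem:trees}, with $\Gamma=(n+1)K$. Hence $\Sim(F,G)$ equals a known number plus twice the maximum value of a sequence of $k$ nodes.

The trees have $O(Ndn^2)=O(n^{\lceil k/3\rceil+2})$ nodes and can be written down within the same time bound. They use $3(3d+1)+2$ letters, so the TED instance uses at most $18d+10=O(ck)$ letters. All costs are $O(Kn^d)=n^{O(ck)}$, which is polynomial in the size of the trees. This proves Lemma~\ref{lem:clique} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
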